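\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,tikz}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}
\def\Cc{{\mathcal C}}
\def\Lc{{\mathcal L}}
\def\ZZ{{\mathbb Z}}
\def\NN{{\mathbb N}}

\begin{document}

\title{Radical ideals of adjacent $2$-minors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when an ideal generated by adjacent $2$-minors is radical, for a class of configurations which contains all special configurations and all cycles. First, the ideal of every path is shown to be radical, as Herzog and Hibi expected. Second, the cycles with a radical ideal are classified. Contrary to their expectation, there are non-radical cycles of every even length $\geq 12$. Finally, we obtain an exact test for the connectedness of contingency tables.
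\end{abstract}
\maketitle

\section*{Introduction}

Let $K$ be a field and $X=(x_{ij})$ a matrix of indeterminates. We identify the adjacent $2$-minor $x_{ij}x_{i+1,j+1}-x_{i+1,j}x_{i,j+1}$ with the unit square, or \emph{cell}, whose lower left vertex is $(i,j)$. A \emph{configuration} is a finite set $\Cc$ of cells, and $I(\Cc)$ is the ideal generated by the corresponding minors. By Diaconis, Eisenbud and Sturmfels \cite{DES}, two contingency tables are joined by adjacent moves exactly when a certain binomial lies in $I(\Cc)$. If $I(\Cc)$ is radical, this can be tested on the minimal prime ideals alone.

The minimal primes are known through the work of Ho\c{s}ten and Shapiro \cite{HS1}, Ho\c{s}ten and Sullivant \cite{HS2}, Herzog and Hibi \cite{HH}, and Hibi, Navarra, Qureshi and Saeedi Madani \cite{HNQS}. Much less is known about radicality. Herzog and Hibi proved that a connected special configuration with radical ideal is a path or a cycle \cite[Proposition 4.2]{HH}. They showed that the ideal of a path is radical if the path is monotone, or if the ideal has no embedded primes \cite[Corollary 2.4, Theorem 4.3]{HH}. They expected that all paths are radical, and that a cycle is radical precisely when its length is at least $12$. More recently, infinitely many minimally non-radical configurations, and hence further necessary conditions, were found in \cite{HNQS}.

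In this paper we settle both questions of \cite{HH}, within a larger class of configurations. Two cells with a common edge are \emph{neighbors}, and that edge is a \emph{rung}. A \emph{pinch} is a vertex which lies on exactly two cells, these cells not being neighbors. The special configurations of \cite{HH} are those without a pinch. A \emph{line} of $\Cc$ is a maximal horizontal or vertical segment composed of edges of cells. We call $\Cc$ \emph{separated} if no line contains both a rung and a pinch. Special configurations and chessboard configurations are separated.

Our main result, Theorem~\ref{main}, says that the ideal of a separated configuration is radical if and only if the configuration contains no square, no pin and no exceptional cycle. Exceptional cycles are recognized from their sequence of left and right turns. Corollary~\ref{general} extends the classification to all configurations in which every cell containing a pinch has at least two neighbors. This includes the cycles which touch themselves. We do not classify all configurations; the case left open is described after that corollary.

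Section 1 translates radicality into a statement about tables. Section 2 contains the obstructions. Section 3 shows how a move along a short strip can be composed of adjacent moves, and this is used in Section 4 to prove the main theorem. The last section treats paths, cycles and contingency tables.

\section{Tables, moves and the radical}

Let $V=V(\Cc)$ be the vertex set of $\Cc$. A \emph{table} is a vector $u\in\NN^V$. We identify each vertex with its unit vector and put $u(Y)=\sum_{v\in Y}u(v)$. A vertex, or a set $Y$ of vertices, is \emph{empty} if $u(Y)=0$, and \emph{occupied} otherwise.

A \emph{move} of a cell is a vector $t$ with entries $-1$ on one diagonal of the cell, the \emph{inputs}, and $+1$ on the other diagonal, the \emph{outputs}. Thus each cell has two moves $\pm t$. We write $u\sim u'$, and call the tables \emph{connected}, if one can pass from $u$ to $u'$ by adding moves without leaving $\NN^V$. By \cite[Theorem 1.1]{DES}, $u\sim u'$ if and only if $x^u-x^{u'}\in I(\Cc)$.

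Distinct cells have distinct lexicographically largest vertices. Hence the moves, one for each cell, form a basis of a lattice $\Lc(\Cc)$, and $\ZZ^V/\Lc(\Cc)$ is torsion free.

As in \cite{HH}, a set $W\subset V$ is \emph{admissible} if for each cell it meets both diagonals or neither. (These are the siphons of reaction network theory, see \cite{SS}.) Let $\Cc_W$ be the set of cells disjoint from $W$. If $W$ is admissible and empty, only moves of $\Cc_W$ can be applied. Therefore \emph{connected tables have the same empty admissible sets}. A union of admissible sets is admissible, so there is a largest admissible set $W(u)$ on which $u$ vanishes. We call $u$ \emph{full} if $W(u)=\emptyset$.

\begin{Lemma}\label{order}
A table is full if and only if the cells can be ordered so that each cell $\delta$ has a move $t_\delta$ each of whose inputs is occupied or lies on an earlier cell.
\end{Lemma}

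\begin{proof}
Given such an order, induction shows that no cell meets $W(u)$. Conversely, list cells by this rule for as long as possible. The empty vertices lying on no listed cell form a set which meets both diagonals of each unlisted cell. This set is admissible, so if $u$ is full, no cell is unlisted.
\end{proof}

The next lemma is a form of the description of radicals of binomial ideals in \cite{ES}.

\begin{Lemma}\label{criterion}
{\em (a)} If $u,u'$ are full and $u'-u\in\Lc(\Cc)$, then $x^u-x^{u'}\in\sqrt{I(\Cc)}$.

{\em (b)} Suppose that for each admissible $W$, any two full tables of $\Cc_W$ with difference in $\Lc(\Cc_W)$ are connected. Then $I(\Cc)$ is radical.
\end{Lemma}

\begin{proof}
(a) The variables in a prime ideal $P\supset I(\Cc)$ form an admissible set. If $P$ contains a variable, it therefore contains $x^u$ and $x^{u'}$. Otherwise use that $x^w(x^u-x^{u'})\in I(\Cc)$ for a table $w$ with large entries.

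(b) Suppose $f\in\sqrt{I(\Cc)}\setminus I(\Cc)$. We may assume that no two exponents of $f$ are connected. Choose an exponent $u$ with $W=W(u)$ maximal. Map $x_v$ to $0$ for $v\in W$, and to the class of $v$ in the group ring $K[\ZZ^V/\Lc(\Cc_W)]$ otherwise. This homomorphism kills $I(\Cc)$ and its target is a domain, so it kills $f$. Hence $f$ has an exponent $u'\neq u$ with $u'(W)=0$ and $u'-u\in\Lc(\Cc_W)$. By maximality, $W(u')=W$. If $W'$ is admissible for $\Cc_W$, then $W\cup W'$ is admissible for $\Cc$. So $u$ and $u'$ restrict to full tables of $\Cc_W$, and they agree elsewhere. Thus $u\sim u'$, a contradiction.
\end{proof}

A \emph{strip} is a row or column of $l\geq1$ consecutive cells of $\Cc$. Its \emph{rungs} are the $l-1$ edges between these cells. A \emph{strip move} is defined like a move, using the two diagonals of the whole rectangle. It is the sum of one move of each cell of the strip.

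\begin{Lemma}\label{strip}
Let $g$ be a strip move, let $u$ and $u+g$ be tables, and let $u_0$ be $u$ minus the two inputs of $g$. If $u_0$ is connected to a table in which every rung of the strip is occupied, then $u\sim u+g$.
\end{Lemma}

\begin{proof}
View the strip as a matrix with two rows and with columns $0,\dots,l$, and let $\Delta_{ij}$ be its minors. For each entry $x$ of column $1$ one has $x\Delta_{0l}\in(\Delta_{01},\Delta_{1l})$. By induction, $\Delta_{0l}$ times a product of one variable from each rung lies in $I(\Cc)$. Hence $x^{u_0}\Delta_{0l}\in I(\Cc)$.
\end{proof}

\section{Configurations which are not radical}

Write $[i,j]$ for the cell with lower left vertex $(i,j)$. Up to symmetries of the grid, we name the following configurations, see Figure~\ref{shapes}:
\begin{align*}
\text{\emph{square}:}\quad &[0,0],[1,0],[0,1],[1,1];\\
\text{\emph{pin}:}\quad &[0,0],[1,0],[2,0],[1,1];\\
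\text{\emph{hook}:}\quad &[-2,0],[-1,1],[-1,0],[0,-1],\dots,[m-1,-1],[m-1,0]\quad(m\geq2).
\end{align*}

\begin{figure}[hbt]
\begin{tikzpicture}[scale=0.75]
\foreach \x/\y in {0/0,1/0,2/0,1/1,4/1,5/1,5/2,6/0,7/0,8/0,8/1,
11/0,12/0,12/1,13/1,13/2}
\draw[fill=black!10] (\x,\y) rectangle +(1,1);
\node[below] at (12,0) {$e_0$};
\node[above left] at (12,1) {$e_1$};
\node[below right] at (13,1) {$e_2$};
\node[above left] at (13,2) {$e_3$};
\node[right] at (14,2) {$e_4$};
\node[below] at (13,0) {$z_1$};
\node[above left] at (12,2) {$z_2$};
\node[right] at (14,1) {$z_3$};
\end{tikzpicture}
\caption{A pin, a hook, and a staircase of three corners with its two neighbors.}\label{shapes}
\end{figure}

We claim no novelty for the following proposition. The examples for the square and the pin come from the proof of \cite[Proposition 4.2]{HH}, and for infinite families of obstructions see \cite{HNQS}. We include a proof because we need the statement inside an arbitrary configuration.

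\begin{Proposition}\label{small}
If $\Cc$ contains a square, a pin or a hook, then $I(\Cc)$ is not radical.
\end{Proposition}

\begin{proof}
For the square take
\[
u=(0,0)+(1,1)+(2,2),\qquad u'=(0,2)+(1,1)+(2,0).
\]
For the pin we may assume that $\Cc$ has no square, so that $[0,1]\notin\Cc$. Take
\[
u=(0,1)+(1,2)+(2,1)+(3,0),\qquad u'=(3,1)+(2,2)+(1,1)+(0,0).
\]
For the hook put $w=(-2,0)+(-1,1)+(0,2)+\sum_{j=1}^{m-1}(j,-1)$ and take
\[
u=w+(m-1,-1)+(m,1),\qquad u'=w+(m,-1)+(m-1,1).
\]
In each case $u'-u$ lies in the lattice of the subconfiguration, and both tables are full for it by Lemma~\ref{order}. So $x^u-x^{u'}\in\sqrt{I(\Cc)}$. Exactly two moves of $\Cc$ can be applied to $u$, and after either of them only its reverse can be applied. Neither leads to $u'$. Hence $u\not\sim u'$.
\end{proof}

Call $\Cc$ \emph{thin} if it contains no square and no pin, and assume this from now on in this section. Each cell then has at most two neighbors. So the cells of a connected component can be numbered consecutively as $\delta_i$, with rungs $\rho_i=\delta_i\cap\delta_{i+1}$. Here $i$ runs through an interval or through $\ZZ/r\ZZ$. In the second case $r\geq8$, and the component is a \emph{cycle} of length $r$.

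A cell with two rungs that meet is a \emph{corner}. The common point of these rungs is its \emph{inner vertex}, and the opposite point is its \emph{outer vertex}. All other cells are \emph{plain}. We shall often use the following fact: a vertex which is not a pinch lies on one, two or three consecutive cells, and on three only if it is the inner vertex of the middle one. An outer vertex is either a pinch or \emph{free}, that is, on one cell only.

A \emph{staircase} is a maximal sequence $c_1,\dots,c_n$ of consecutive corners. It is a \emph{lone corner} if $n=1$, and \emph{proper} if $n\geq 2$. As there is no square, consecutive corners have different inner vertices and turn in opposite directions. So a staircase lies between two distinct plain cells $c_0$ and $c_{n+1}$. We always label it as in Figure~\ref{shapes}: the rung $c_i\cap c_{i+1}$ is $\{e_i,e_{i+1}\}$, and $c_i$ has inner vertex $e_i$ and outer vertex $z_i$. We put
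\[
f_i=e_{i-1}+e_{i+1}-z_i-e_i\qquad(1\leq i\leq n),
\]
and call $f_i$ the \emph{forward} and $-f_i$ the \emph{backward} move of $c_i$. The vertex $z_i$ is on the line through the rung $\{e_{i-2},e_{i-1}\}$ if $i\geq2$, and on the line through $\{e_{i+1},e_{i+2}\}$ if $i<n$. Hence, \emph{if $\Cc$ is separated, the outer vertices of proper staircases are free}.

A cycle is \emph{exceptional} if it has a numbering $\delta_0,\dots,\delta_{r-1}$ such that
\begin{enumerate}
\item[(E1)] $\delta_0$ is plain, and $\delta_1$ and $\delta_{r-1}$ are lone corners;
\item[(E2)] no four consecutive cells are corners;
\item[(E3)] each maximal sequence of consecutive plain cells, other than $\delta_0$, lies between two corners which turn in the same direction.
\end{enumerate}
The condition in (E3) says that the two inner vertices lie on the same side of the strip of plain cells.

Suppose a cycle satisfies (E1). A \emph{wire} consists of cells $\gamma_a=\delta_{j_a}$, where $2=j_1<\dots<j_N=r-2$, and of vertices $v_0,\dots,v_N$, such that $v_0$ and $v_N$ are the inner vertices of $\delta_1$ and $\delta_{r-1}$, and
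\[
v_{a-1}\in\rho_{j_a-1},\qquad v_a\in\rho_{j_a},\qquad \{v_{a-1},v_a\}\text{ is an edge of }\gamma_a .
\]
Note that $v_{a-1}\neq v_{a+1}$, since these vertices lie on disjoint rungs. Let $\{v_a,p_a\}$ and $\{v_{a-1},q_a\}$ be the diagonals of $\gamma_a$, and put
\[
T_a=p_1+\dots+p_a+v_a+q_{a+1}+\dots+q_N\qquad(0\leq a\leq N).
\]
Since $T_a-T_{a-1}$ is a move of $\gamma_a$, all the tables $T_a$ are connected.

\begin{Proposition}\label{exceptional}
If $\Cc$ is thin and separated and contains an exceptional cycle, then $I(\Cc)$ is not radical.
\end{Proposition}

\begin{proof}
By (E2) and (E3) we get a wire as follows. Along the plain cells it runs straight from one inner vertex to the next. In a staircase other than $\delta_1$ and $\delta_{r-1}$ it runs through $e_1,\dots,e_n$, using $c_1$ for the edge $\{e_1,e_2\}$ if $n\geq2$, and $c_3$ for the edge $\{e_2,e_3\}$ if $n=3$.

Let $g$ be a strip move of $\delta_{r-1},\delta_0,\delta_1$ and let $\Delta$ be its minor. The table $T_0+T_N$ occupies both rungs of this strip. As $T_0\sim T_N$, Lemma~\ref{strip} gives $(x^{T_0}\Delta)^2\in I(\Cc)$.

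Let $u$ be $T_0$ plus the inputs of $g$. It remains to show that $u\not\sim u+g$. For $w\sim u$, let $\varphi(w)$ be the sum of the following terms:
\begin{itemize}
\item $w(\rho_0)$ and $w(\rho_{r-1})$;
\item $w(v_a)$, for each $v_a$ on a rung between two plain cells;
\item for each staircase of the cycle other than $\delta_1$ and $\delta_{r-1}$, the number
\[
\begin{cases}
w(e_0)+2w(e_1)+w(e_2)-1&\text{if }n=1,\\
w(e_1)+w(e_2)&\text{if }n=2,\\
w(e_1)+w(e_2)+w(e_3)+w(z_2)&\text{if }n=3.
\end{cases}
\]
\end{itemize}
All terms are non-negative. For $n=1$ this holds because $\{e_0,e_1,e_2\}$ is admissible and $u(e_0)=1$. Moves of corners and of $\delta_0$ change no term. Neither do moves outside the cycle, since no vertex involved is a pinch. A move of any other plain cell of the cycle lowers the term on one side of that cell by $1$ and raises the term on its other side by $1$. Hence $\varphi(w)=\varphi(u)$. For $u$ the term $u(\rho_0)$ is $1$ and all others vanish, so $\varphi(w)=1$.

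Thus $\rho_0$ and $\rho_{r-1}$ are never both occupied, and no move of $\delta_0$ can ever be applied. But a move of $\delta_0$ occurs in the expansion of $g$ in the basis of $\Lc(\Cc)$. So $u\not\sim u+g$.
\end{proof}

In all other cycles a wire can supply both of its ends at once.

\begin{Lemma}\label{wire}
Suppose a cycle satisfies {\em (E1)} but is not exceptional. Then, for any wire, the tables $T_a$ are connected to a table in which both $v_0$ and $v_N$ are occupied.
\end{Lemma}

\begin{proof}
Suppose $v_{a+1}\in\gamma_a$ for some $1\leq a<N$. Then $v_{a+1}=q_a$, so
\[
T_0\geq v_0+(v_{a+1}+q_{a+2}+\dots+q_N).
\]
Moves of $\gamma_{a+2},\dots,\gamma_N$ take the table in brackets to one which occupies $v_N$, and we are done. The case $v_{a-1}\in\gamma_{a+1}$ is symmetric.

Assume that neither happens for any $a$. We show that the cycle is exceptional. A cell skipped between $\gamma_a$ and $\gamma_{a+1}$ has $v_a$ on both its rungs, so it is a corner. Hence the wire uses all plain cells of the cycle except $\delta_0$, and it runs straight along them. In a staircase other than $\delta_1$ and $\delta_{r-1}$, it follows the zigzag $e_0,\dots,e_{n+1}$ from the first rung to the last, without turning back. It cannot leave $c_0$ at $e_0$, since the next vertex would be $e_1\in c_0$. Likewise it cannot enter $c_{n+1}$ at $e_{n+1}$. So it runs through $e_1,\dots,e_n$, and its straight parts join inner vertices. This gives (E3). If $n\geq4$, the cell used for the edge $\{e_2,e_3\}$ is $c_2$, which contains the preceding vertex $e_1$, or $c_3$, which contains the following vertex $e_4$. Both were excluded, so (E2) holds.
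\end{proof}

\section{Moves along strips}

In this section $\Cc$ is thin and separated. We first show that in a full table every rung can be reached.

\begin{Lemma}\label{chain}
Let $u$ be full, with an order of the cells and moves $t_\delta$ as in Lemma~\ref{order}. Let $\rho_0=\delta_0\cap\delta_1$ be an empty rung. After possibly reversing the numbering by $i\mapsto1-i$, there are cells $\gamma_a=\delta_{j_a}$ with $2=j_1<\dots<j_k$ (and $j_k\leq r-1$ in a cycle), and vertices $v_0,\dots,v_k,p_1,\dots,p_k$, none of them a pinch, such that:
\begin{enumerate}
\item[(i)] $\delta_1$ is a corner with inner vertex $v_0$, and $\gamma_a$ precedes $\delta_0,\dots,\delta_{j_a-1}$;
\item[(ii)] $t_{\gamma_a}$ has the inputs $v_a,p_a$ and an output $v_{a-1}\in\rho_{j_a-1}$; if $\rho_{j_a}$ exists, it contains $v_a$ and not $p_a$;
\item[(iii)] $v_0,\dots,v_{k-1}$ are empty, and $p_1,\dots,p_k,v_k$ are occupied.
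\end{enumerate}
\end{Lemma}

\begin{proof}
The first cell in the order which meets $\rho_0$ is not $\delta_0$ or $\delta_1$, because every move of these cells has an input on $\rho_0$. So we may assume that it is $\delta_2$, and that it meets $\rho_0$ in the inner vertex $v_0$ of $\delta_1$. Thus $(j,v)=(2,v_0)$ has the following properties:
\begin{quote}
$\delta_j$ precedes $\delta_0,\dots,\delta_{j-1}$; the vertex $v\in\rho_{j-1}$ is empty; $\delta_j$ is the first cell containing $v$; and each of the two lines through $v$ contains a rung.
\end{quote}
Consider any such pair with $j\geq 2$. Then $v$ is an output of $t_{\delta_j}$. The two inputs lie on the lines through $v$, so they are not pinches. If both are occupied, we name them as in (ii) and stop.

Otherwise let $v'$ be an empty input, and let $\delta_{j'}$ be the first cell containing it, where $|j'-j|\leq 2$. This cell precedes $\delta_j$, and hence all of $\delta_0,\dots,\delta_j$. So $j'\in\{j+1,j+2\}$, in a cycle $j'\leq r-1$, and $v'\in\rho_j$. The other input is not on $\rho_j$, so by the same argument it cannot be empty.

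If $j'=j+2$, then $v'$ lies on two perpendicular rungs, and $\delta_{j'}$ precedes $\delta_{j+1}$. If $j'=j+1$, then $v\notin\delta_{j+1}$, because $\delta_j$ is the first cell containing $v$. So the edge $\{v,v'\}$, whose line contains a rung, is perpendicular to $\rho_j$. In both cases $(j',v')$ has the displayed properties, and we continue with it.
\end{proof}

We call these data a \emph{chain} for $\rho_0$. By (ii), $p_a$ lies on no cells other than $\delta_{j_a-2},\delta_{j_a-1},\delta_{j_a}$. Hence $p_1,\dots,p_k,v_k$ are distinct, and the \emph{supply}
\[
R=p_1+\dots+p_k+v_k
\]
of the chain satisfies $R\leq u$. The moves $t_{\gamma_k},\dots,t_{\gamma_1}$ take $R$ to a table which occupies $v_0\in\rho_0$.

Call a table \emph{sparse} if no staircase has two consecutive outer vertices $z_i,z_{i+1}$ which are both occupied.

\begin{Corollary}\label{sparse}
Every full table $u$ is connected to a sparse table which differs from $u$ by a sum of moves of corners.
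\end{Corollary}

\begin{proof}
If $z_i$ and $z_{i+1}$ are occupied, they are the inputs of the strip move $g=f_i+f_{i+1}$. Either the rung of this strip is occupied, or it has a chain. The supply of that chain does not involve the free vertices $z_i,z_{i+1}$. So $u\sim u+g$ by Lemma~\ref{strip}. This step lowers the sum of the entries at outer vertices, so it can be repeated only finitely often.
\end{proof}

\begin{Proposition}\label{realize}
Suppose $\Cc$ contains no exceptional cycle. Let $g$ be a strip move whose strip consists of a plain cell $\delta_0$ and at most two neighbors of $\delta_0$, which are lone corners. If $u$ and $u+g$ are full tables and the rungs of the strip are empty, then $u\sim u+g$.
\end{Proposition}

\begin{proof}
We may assume that the strip contains a corner $\delta_1$. Let $u_0$ be as in Lemma~\ref{strip}. It is the entrywise minimum of $u$ and $u+g$. Label a corner of the strip so that $c_0=\delta_0$. Its vertices changed by $g$ are $z_1$ and $e_2$. The set $\{e_0,e_1,e_2\}$ is admissible and $\{e_0,e_1\}$ is empty, so $e_2$ is occupied in both $u$ and $u+g$. The vertex $z_1$ is free or a pinch. Consequently:
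\begin{enumerate}
\item[($*$)] if a chain does not use a given corner of the strip, then every vertex of its supply which lies on that corner is occupied in $u_0$.
\end{enumerate}
Take a chain for $\rho_0$ in $u$, with supply $R$. As $\delta_0$ is plain, it starts with $\delta_2$.

\medskip
\emph{Case 1: the strip is $\delta_{-1},\delta_0,\delta_1$.} Using the same order of the cells, take a chain for $\rho_{-1}$. It starts with $\delta_{-2}$ and runs in the opposite direction. Denote its vertices by $v'_b,p'_b$ and its supply by $R'=p'_1+\dots+p'_l+v'_l$. If the component is not a cycle, then $R$ and $R'$ have no common vertex. So $R+R'\leq u_0$ by ($*$), and Lemma~\ref{strip} applies.

In a cycle, let $\delta_j$ and $\delta_{j'}$ be the last cells of the two chains, where $1\leq j,j'\leq r-1$. If $j>j'$, each of them would precede the other by (i). So $2\leq j\leq j'\leq r-2$, and ($*$) gives $R\leq u_0$ and $R'\leq u_0$.

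Let $j<j'$. No $p_a$ lies on a cell of the second chain, and no $p'_b$ lies on a cell of the first. If $v_k\neq v'_l$, we again have $R+R'\leq u_0$. If $v_k=v'_l$, the two chains join to form a wire with $T_k\leq u_0$, and Lemmas~\ref{wire} and~\ref{strip} apply.

Let $j=j'$. Both chains end with the move $t=t_{\delta_j}$. The table $u_0+t$ occupies $v_{k-1}$ and $v'_{l-1}$. It also occupies $p_1,\dots,p_{k-1},p'_1,\dots,p'_{l-1}$, which are distinct and do not lie on $\delta_j$. If $v_{k-1}\neq v'_{l-1}$, the remaining moves of both chains can be applied, and both rungs become occupied. If $v_{k-1}=v'_{l-1}$, then $\delta_j$ is a corner, so $2<j<r-2$. The chains without $\delta_j$ then form a wire with $T_{k-1}\leq u_0+t$, and we conclude as before.

\medskip
\emph{Case 2: the strip is $\delta_0,\delta_1$.} Let $\{y,y'\}$ be the edge of $\delta_0$ opposite to $\rho_0$, where $y$ is an input and $y'$ an output of $g$. If $y$ does not occur in $R$, then $R\leq u_0$ and we are done. Otherwise $y$ is not a pinch, and it lies on $\delta_0$ and on a cell of the chain. So the component is a cycle, $\rho_{r-1}=\{y,y'\}$ and $y=v_k$. By the same argument for $u+g$ and $-g$, we may assume that a chain for $\rho_0$ in $u+g$ ends at $y'$.

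Suppose $\delta_{r-1}$ is plain. Then it is the last cell of both chains. By (ii) and (iii), its vertex opposite to $y'$ is empty in $u$ and occupied in $u+g$. But $g$ does not change this vertex, a contradiction.

So $\delta_{r-1}$ is a corner. Exchanging $u$ and $u+g$ if necessary, we may assume that its inner vertex is $y'$. Then $\gamma_k=\delta_{r-1}$, $v_{k-1}=y'$, $\rho_{r-2}=\{y',p_k\}$ and $\gamma_{k-1}=\delta_{r-2}$. The vertex $v_{k-2}$ of $\delta_{r-2}$ is adjacent to $y'$, and it differs from $p_k$ by (iii). If $\delta_{r-2}$ were a corner, its inner vertex would be $p_k$ and its outer vertex $v_{k-2}$, contrary to $v_{k-2}\in\rho_{r-3}$. Hence $\delta_{r-1}$ is a lone corner, and $\gamma_1,\dots,\gamma_{k-1}$ form a wire.

Put $t=t_{\gamma_k}$. Then $u\sim u+t$, and $g-t$ is a strip move of $\delta_{r-1},\delta_0,\delta_1$ leading from $u+t$ to $u+g$. Removing its inputs from $u+t$ leaves $u_0+y'-p_k$, which is $\geq T_{k-1}$ by ($*$). Lemmas~\ref{wire} and~\ref{strip} give $u+t\sim u+g$.
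\end{proof}

\section{Separated configurations with a radical ideal}

\begin{Theorem}\label{main}
For a separated configuration $\Cc$ and any field $K$, the following are equivalent:
\begin{enumerate}
\item[(a)] $I(\Cc)$ is a radical ideal.
\item[(b)] $\Cc$ contains no square, no pin and no exceptional cycle.
\end{enumerate}
\end{Theorem}

We shall join two full tables by reducing a distance between them, a method familiar from the theory of Markov bases \cite{TA}. The main difficulty is to keep the tables full. Until the proof of the theorem, $\Cc$ is separated and satisfies (b).

A set $Y\subset V$ is \emph{balanced} at a cell if it has equally many vertices on the two diagonals. Moves of that cell then preserve $u(Y)$. We call $Y\neq\emptyset$ a \emph{link} if it is balanced at all cells with at most two exceptions, each exception being a plain cell which meets $Y$ in exactly one vertex. These cells are the \emph{ends} of $Y$. In particular, moves of corners preserve $u(Y)$ for every link $Y$.

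Two different staircases share a vertex only if they are lone corners with the same outer vertex. We call such a pair a \emph{cluster}, and regard every other staircase as a cluster by itself. Different clusters have no common vertex. A plain cell meets a cluster in a rung, in a single vertex, or not at all.

\begin{Lemma}\label{local}
Let $u$ be a sparse table which is congruent to a full table modulo $\Lc(\Cc)$, and let $v$ be a vertex of a plain cell $\delta$.
\begin{enumerate}
\item[(a)] If $v$ lies in an admissible set $W$ with $u(W)=0$, then $v$ lies in an empty link which has at most one end other than $\delta$, and this end, if it exists, meets $W$.
\item[(b)] Suppose that $v$ lies in no empty link having $\delta$ as an end. Then, by moves within the cluster containing $v$, if there is one, we can reach a sparse table in which one of the following holds:
\begin{enumerate}
\item[(1)] $v$ is occupied;
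\item[(2)] $v$ lies on an empty rung between $\delta$ and a lone corner, and the vertex of this corner which is adjacent to $v$ and not on the rung is occupied.
\end{enumerate}
\end{enumerate}
\end{Lemma}

\begin{proof}
If $v$ lies on no corner, then $\{v\}$ is a link with end $\delta$, and both claims follow.

\medskip
\emph{Suppose $v$ lies on a lone corner $c$.} Let $E$ be an edge of $c$ through $v$. Then $E$ is a link, unless $z_1\in E$ and $z_1$ lies on a second corner $c'$. In that case $E\cup E'$ is a link for both edges $E'$ of $c'$ through $z_1$. All these links have $\delta$ as an end, except for the rung between $\delta$ and $c$, if there is one, which has only one end. An admissible set containing $v$ contains one of these links. This proves (a).

For (b) let $v$ be empty. If $v=z_1$, the hypothesis shows that $e_0$ and $e_2$ are occupied, and we apply $-f_1$. Otherwise we may assume $\delta=c_0$. If $v=e_1$, then $e_2$ is occupied. So either $-f_1$ can be applied or (2) holds. If $v=e_0$, then $z_1$ is occupied, or becomes occupied by the backward move of $c'$. After that, either $f_1$ can be applied or (2) holds. None of these moves affects sparseness.

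\medskip
\emph{Suppose $v$ lies on a proper staircase.} We may assume $\delta=c_0$ and $v\in\{e_0,e_1\}$. The set $\{e_0,e_1,z_2\}$ is balanced at every cell. So it is admissible, and it has the same sum in all tables congruent to $u$. Therefore
\begin{equation}\label{positive}
u(e_0)+u(e_1)+u(z_2)>0 .
\end{equation}
Let $v$ be empty. We show that either $v$ can be occupied by moves of the staircase which preserve sparseness, or $v$ lies in an empty link $Y$ with end $\delta$. Forward moves always preserve sparseness.

Let $v=e_0$. If $z_1$ is empty, take $Y=\{e_0,z_1\}$. Otherwise $z_2$ is empty, $e_1$ is occupied by \eqref{positive}, and we apply $f_1$.

Let $v=e_1$, and first let $e_2$ be occupied. If $z_2$ is occupied, apply $f_2$. If not, $e_0$ is occupied and we apply $-f_1$, which preserves sparseness because $z_2$ is empty. Now let $e_2$ be empty. If $n\geq3$ and both $z_3$ and $e_3$ are occupied, then $f_3$ leads back to the previous situation. In the remaining cases we take the following link, which is empty because $u$ is sparse:
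\[
\begin{array}{l|l|l}
\text{case}&Y&\text{ends}\\ \hline
n=2&\{e_1,e_2\}&\delta,\ c_3\\
n\geq3,\ u(z_3)=0&\{e_1,e_2,z_3\}&\delta\\
n=3,\ u(z_3)>0,\ u(e_3)=0&\{e_1,e_2,e_3,z_2\}&\delta,\ c_4\\
n\geq4,\ u(z_3)>0,\ u(e_3)=0&\{e_1,e_2,e_3,z_2,z_4\}&\delta
\end{array}
\]
This proves (b).

In (a), moves cannot occupy $v\in W$, so we obtain one of the links $Y$. Only those in the first and third rows have a second end, and there $v=e_1\in W$. By \eqref{positive}, one of $e_0,z_2$ is not in $W$. So admissibility at $c_1$ or $c_2$ gives $e_2\in W$, and $c_3$ meets $W$. In the third row $z_3\notin W$, so admissibility at $c_3$ gives $e_3\in W$, and $c_4$ meets $W$.
\end{proof}

\begin{Proposition}\label{connected}
If $u$ and $u'$ are full tables with $u'-u\in\Lc(\Cc)$, then $u\sim u'$.
\end{Proposition}

\begin{proof}
Let $h(t)$ be the coefficient of the move $t$ in $u'-u$, with the convention $h(-t)=-h(t)$. Let $D$ be the sum of the positive values of $h$ on moves of plain cells. We use induction on $D$. By Corollary~\ref{sparse} we may assume that $u$ and $u'$ are sparse.

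\medskip
\emph{The case $D=0$.} Apply forward moves of proper staircases to both tables for as long as possible. For a proper staircase put $h_i=h(f_i)$ and $h_0=h_{n+1}=0$. Suppose $h_i>0$. Then $u(z_i)=u'(z_i)+h_i>0$. So $u(e_i)=0$, and sparseness gives $h_{i-1}\leq0$ and $h_{i+1}\leq0$. But then $u'(e_i)=h_{i-1}+h_{i+1}-h_i<0$. By symmetry $h_i<0$ is impossible too.

Hence all moves $t$ with $h(t)>0$ belong to lone corners. If one of them is backward, its inputs lie on no other corner, so they are occupied. If all are forward, no input of one is an output of another, so all their inputs are occupied. In either case one of them can be applied to $u$. Repeating this, we reach $u'$.

\medskip
\emph{The choice of a move when $D>0$.} For moves $s,s'$ of different plain cells, write $s\to s'$ if there is a link $Y$ with $u(Y)=0$ which contains an input of $s$ and an output of $s'$, and whose ends are the cell of $s'$ and possibly the cell of $s$. Then
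\begin{equation}\label{count}
0\leq u'(Y)=
\begin{cases}
h(s')-h(s)&\text{if the cell of $s$ is an end of $Y$,}\\
h(s')&\text{otherwise.}
\end{cases}
\end{equation}
There is no directed cycle of arrows. Indeed, the union of the links along such a cycle would contain an input and an output of each move on it, and each of these links is balanced at all other cells. The union would thus be admissible, although $u$ is full and vanishes on it.

We can therefore choose a move $t$ of a plain cell $\delta$ such that $h(t)>0$ and
\begin{equation}\label{last}
h(s)\leq0\quad\text{for every $s$ reachable from $t$ by one or more arrows.}
\end{equation}
No input of $t$ lies in an empty link $Y$ with end $\delta$. For if $\delta$ were the only end of $Y$, then $u'(Y)=-h(t)<0$. A second end would give an arrow $t\to s$ with $h(s)\geq h(t)$ by \eqref{count}.

Apply Lemma~\ref{local}(b) to both inputs of $t$. They do not lie in a common cluster, so the two applications do not interfere. They change neither the arrows nor the values of $h$ on plain cells. So we may assume that each input satisfies (1) or (2) in $u$ itself. Adjoin to $\delta$ the lone corners occurring in (2). The resulting strip has empty rungs. Let $g$ be its strip move which is the sum of $t$ and moves of these corners. The inputs of $g$ are occupied, so $u^+=u+g$ is a table, and it is sparse.

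We claim that $u^+$ is full. Granting this, $u\sim u^+$ by Proposition~\ref{realize}, and $u^+\sim u'$ by induction.

\medskip
\emph{Proof of the claim.} Suppose $W\neq\emptyset$ is admissible and $u^+(W)=0$. Since $u(W)>0$, the set $W$ contains an input of $g$. It contains no output of $g$. Let $y_0,\dots,y_l$ and $y'_0,\dots,y'_l$ be the two sides of the strip, where $y_0\in W$ is an input and $y'_0,y_l$ are the outputs. If $y_{i-1}\in W$ and $y'_{i-1}\notin W$, then $y_i\in W$. As $y_l\notin W$, it follows that $W$ contains a rung $Y_0$ of the strip.

This rung is a link with $u(Y_0)=0$, and it contains an input of $t$. Its only end is the second neighbor of the lone corner containing $Y_0$. So $Y_0$ defines an arrow $t\to s_1$, where the cell of $s_1$ meets $W$ and is not $\delta$. By \eqref{count} and \eqref{last}, $u'(Y_0)=h(s_1)=0$.

Suppose we have found $t\to s_1\to\dots\to s_i$ such that $h(s_i)=0$, and the cell of $s_i$ meets $W$ and is not $\delta$. Then $s_i$ has an input in $W$. Lemma~\ref{local}(a), applied to $u^+$, gives a link $Y_i$ through this input with $u^+(Y_i)=0$. There are three possibilities.
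\begin{itemize}
\item $Y_i$ has no end other than the cell of $s_i$. Then $u'(Y_i)=0$, and we stop.
\item The other end is $\delta$. As $u^+(Y_i)\leq u(Y_i)$, the vertex of $Y_i$ on $\delta$ is an input of $t$. Hence $u'(Y_i)=-(h(t)-1)\leq0$. So $u'(Y_i)=0$, and we stop.
\item The other end is a cell different from $\delta$, which meets $W$. Then $u(Y_i)=u^+(Y_i)=0$, so $Y_i$ defines an arrow $s_i\to s_{i+1}$. By \eqref{count} and \eqref{last}, $u'(Y_i)=h(s_{i+1})=0$, and we continue.
\end{itemize}
The process stops, since there is no directed cycle. The set $Y_0\cup Y_1\cup\cdots$ contains an edge of $\delta$, as well as an input and an output of each $s_i$. At all other cells every $Y_i$ is balanced. So this set is admissible, and $u'$ vanishes on it. This contradicts the fullness of $u'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
(a)$\Rightarrow$(b) follows from Propositions~\ref{small} and~\ref{exceptional}.

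(b)$\Rightarrow$(a): Let $W$ be admissible. Then $\Cc_W$ is thin, and each of its cycles is a cycle of $\Cc$. If two cells of $\Cc_W$ share exactly one vertex and have a common neighbor in $\Cc$, this neighbor has three vertices outside $W$, so it belongs to $\Cc_W$. Hence every pinch of $\Cc_W$ is a pinch of $\Cc$, and $\Cc_W$ is separated. Thus Proposition~\ref{connected} applies to each $\Cc_W$, and Lemma~\ref{criterion}(b) shows that $I(\Cc)$ is radical.
\end{proof}

\begin{Corollary}\label{general}
Let $\Cc$ be any configuration in which every cell containing a pinch has at least two neighbors. Then $I(\Cc)$ is radical if and only if $\Cc$ is separated and contains no square, no pin and no exceptional cycle.
\end{Corollary}

\begin{proof}
By Theorem~\ref{main} and Proposition~\ref{small}, it suffices to find a hook when $\Cc$ is not separated. Choose a pinch and a rung on a common line, as close together as possible. We may assume that the pinch is $(0,0)$, with cells $[-1,0]$ and $[0,-1]$, and that the rung joins $(m-1,0)$ to $(m,0)$, where $m\geq2$. There is no rung and no pinch between them, so the cells along this part of the line stay on one side of it. Thus $[0,-1],\dots,[m-1,-1]$ and $[m-1,0]$ belong to $\Cc$. The two neighbors of $[-1,0]$ must be $[-2,0]$ and $[-1,1]$, and they complete a hook.
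\end{proof}

These results decide radicality for every configuration except those which are thin, contain no hook and are not separated. In such a configuration a line through a rung runs, at a pinch, into a cell with at most one neighbor. We leave this case open.

\section{Paths, cycles and contingency tables}

In the terminology of \cite{HH}, a \emph{path} is a sequence of cells in which each cell after the first shares an edge with its predecessor and meets the earlier cells only within that edge. Equivalently, it is a connected, thin, special configuration which is not a cycle. Theorem~\ref{main} and Corollary~\ref{general} therefore give the following.

\begin{Corollary}\label{paths}
{\em (a)} The ideal of every path is radical. In particular, it has no embedded prime ideals.

{\em (b)} The ideal of a cycle is radical if and only if the cycle is separated and not exceptional.

{\em (c)} The ideal of a special configuration is radical if and only if each connected component is a path or a cycle which is not exceptional.
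\end{Corollary}

Part (a) shows that the hypothesis of \cite[Theorem 4.3]{HH} always holds. The next example disproves the expectation about cycles stated in \cite[Section 4]{HH}.

\begin{Example}
Let $3\leq m\leq n$, and let $\Cc$ consist of the boundary cells of a rectangle of $m\times n$ cells. This is a special cycle of length $2m+2n-4$, with four lone corners all turning in the same direction. It is exceptional if and only if $m=3$. So $I(\Cc)$ is radical if and only if $m\geq4$, and there are non-radical cycles of every even length $\geq8$.

The cycles with $(m,n)=(4,4)$ and $(m,n)=(3,5)$ both have length $12$, and only the first is radical. Place the second in $[0,5]\times[0,3]$. The proof of Proposition~\ref{exceptional} yields the binomial
\[
f=x_{12}x_{23}x_{33}x_{43}x_{51}x_{30}x_{20}x_{10}\,(x_{00}x_{13}-x_{10}x_{03}),
\]
which satisfies $f\notin I(\Cc)$ and $f^2\in I(\Cc)$.
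\end{Example}

Finally we return to contingency tables. The test for connectedness in \cite[Corollary 5.3(b)]{HH} assumes that $I(\Cc)$ is radical. By Corollary~\ref{paths} it is valid for all paths and all special cycles which are not exceptional. Moreover, it suffices to consider a single admissible set.

\begin{Corollary}
Let $\Cc$ be a separated configuration with no square, no pin and no exceptional cycle. Two tables $u$ and $u'$ are connected by adjacent moves if and only if $W(u)=W(u')$ and $u'-u\in\Lc(\Cc_{W(u)})$.
\end{Corollary}

\begin{proof}
Connected tables have the same empty admissible sets, and only moves of $\Cc_{W(u)}$ can be used between them. Conversely, as in the proof of Lemma~\ref{criterion}(b), the two tables restrict to full tables of $\Cc_{W(u)}$ and agree elsewhere. Now apply Proposition~\ref{connected} to $\Cc_{W(u)}$.
\end{proof}

Both conditions are easy to check. Start with the support of $u$, and repeatedly add the vertices of any cell which has a diagonal in the current set. The complement of the final set is $W(u)$. Membership in $\Lc(\Cc_{W(u)})$ amounts to solving a triangular system of linear equations.

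\end{document}
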